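\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cay}{\mathrm{Cay}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}

\title{ON DISTANCE-REGULAR CAYLEY GRAPHS ON ABELIAN GROUPS WITH THREE QUARTERS
OF THE GENERATORS IN A PROPER SUBGROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miklavi\v{c} and \v{S}parl classified the distance-regular Cayley graphs $\cay(G;S)$ on abelian
groups in which a proper subgroup contains all of $S$ except one inverse pair. For sufficiently
large valency we classify those in which a proper subgroup contains at least three quarters
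of $S$, and more generally those whose second largest eigenvalue is at least $|S|/2$.
Both constants are best possible.
\end{abstract}

\section{Introduction}

Which Cayley graphs on a given class of groups are distance-regular? Miklavi\v{c} and
Poto\v{c}nik, who raised this question, treated cyclic and dihedral groups \cite{MP,MP1}.
Later work covers small valency \cite{DJ} and the groups $\ZZ_n\times\ZZ_p$ \cite{ZHL}.
For arbitrary abelian groups the question is open already in diameter $2$.

\smallskip
Miklavi\v{c} and \v{S}parl \cite{MS} answered it for all abelian groups under the assumption that
$S\setminus\{s,s^{-1}\}$ fails to generate $G$ for some $s\in S$. Apart from cycles and three small
graphs, they obtained Hamming graphs over alphabets of size at most $4$, Doob graphs and folded
cubes. The same assumption was later studied for generalized dihedral and generalized dicyclic
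groups \cite{MS2,HD}. It forces the second largest eigenvalue $\theta$ to be close to the valency,
and so it is related to two spectral results: the classification of distance-regular graphs with
$c_2\ge2$ and $\theta=b_1-1$ \cite[Theorem 4.4.11]{BCN}, and Kivva's characterizations of Johnson
and Hamming graphs among geometric graphs with $\theta$ close to $b_1$ \cite{Ki}.

\smallskip
Our main result allows a quarter of $S$, instead of two elements, to lie outside the subgroup.
The graphs in its statement are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{the:main}
There is an absolute constant $k_0$ with the following property. Let $G$ be a finite abelian group
and let $S$ be an inverse-closed generating set of nonidentity elements with $|S|\ge k_0$. Suppose
that $|S\setminus H|\le|S|/4$ for some proper subgroup $H$. Then $\cay(G;S)$ is distance-regular if
and only if it is isomorphic to one of the following graphs:
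\begin{itemize}
\item[(i)] A Hamming graph $H(n,q)$ with $n\ge3$.
\item[(ii)] A Doob graph.
\item[(iii)] A halved cube.
\item[(iv)] A folded cube.
\item[(v)] A folded halved cube.
\end{itemize}
The statement is false if $1/4$ is replaced by a larger constant.
\end{theorem}

We deduce it from a stronger statement, in which no subgroup appears.

\begin{theorem}\label{the:spec}
A distance-regular Cayley graph on an abelian group, of valency $k\ge k_0$, has second largest
eigenvalue $\theta\ge k/2$ if and only if it is one of the graphs {\rm(i)--(v)}.
The statement is false if $1/2$ is replaced by a smaller constant.
\end{theorem}

We have not computed $k_0$, so for small valency the theorem of \cite{MS} is not superseded.
We do not know whether there is any further graph with $3\le k<k_0$ and $\theta\ge k/2$.
The structural half of the proof, however, holds for every valency. Write $G$ additively and call
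$S$ {\em rational} if $jS=S$ for all integers $j$ coprime to $|G|$.

\begin{theorem}\label{the:cover}
Let $\G=\cay(G;S)$ be distance-regular, with $G$ abelian, $S$ rational, $k\ge3$ and $\theta\ge k/2$.
Then $\G$ is covered by a Hamming graph, a Doob graph or a halved cube, in such a way that distinct
vertices with the same image are at distance at least $6$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Our references for distance-regular graphs are \cite{BCN,DKT}. We write $\partial$ for the distance,
$D$ for the diameter, $k$ for the valency, $a_i,b_i,c_i$ for the intersection numbers
($b_i=0$ for $i\ge D$) and $k_i$ for the size of a sphere of radius $i$.
In $\cay(G;S)$ two elements of $G$ are adjacent if their difference is in $S$. We put
$\partial(g)=\partial(0,g)$ and $S_i=\{g:\partial(g)=i\}$. For a character $\chi$ and a set $X$ we
put $\chi(X)=\sum_{x\in X}\chi(x)$.

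\medskip
The {\em Hamming graph} $H(n,q)$ is the $n$-th Cartesian power of $K_q$. A {\em Doob graph} is a
Cartesian product of copies of $K_4$ and at least one Shrikhande graph
$\cay(\ZZ_4^2;\{\pm(1,0),\pm(0,1),\pm(1,1)\})$. If its diameter is $n$, it has the intersection
numbers of $H(n,q)$ with $q=4$, namely $c_i=i$ and $b_i=(n-i)(q-1)$. The {\em weight} of a vertex in
these graphs is its distance from $0$. The {\em halved $n$-cube} consists of the vertices of even
weight in $H(n,2)$, two being adjacent if they differ in two coordinates. It has
$c_i=\binom{2i}2$ and $b_i=\binom{n-2i}2$. Identifying complementary vectors in $H(n,2)$, or in the
halved $n$-cube with $n$ even, gives the {\em folded cube} or the {\em folded halved cube}.
The line graph of $K_n$ is denoted by $T(n)$. A {\em covering} is a homomorphism of connected
graphs which is bijective on every neighbourhood.

\medskip
For a distance-regular graph define polynomials $U_0=1,U_1,\dots,U_D$ by
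\begin{equation}\label{eq:rec}
kx\,U_i(x)=b_iU_{i+1}(x)+a_iU_i(x)+c_iU_{i-1}(x).
\end{equation}
This relation also holds for $i=D$ when $kx$ is an eigenvalue. A {\em $\theta$-representation}
assigns a unit vector $\hat y$ to each vertex $y$ so that $\sum_{z\sim y}\hat z=\theta\hat y$. The
mean of $\la\hat y,\hat z\ra$ over the pairs at distance $i$ is then $U_i(\theta/k)$. Every
eigenvalue has a {\em standard} representation, in which all these inner products equal
$U_i(\theta/k)$.

Let $R$ be a positive semidefinite matrix with unit diagonal, indexed by the vertex set $V$. For
each eigenvalue $\eta$, with projection $E_\eta$, place the mass $\mathrm{tr}(RE_\eta)/|V|$ at
$\eta/k$. This gives a probability measure $P$ on $[-1,1]$, the {\em measure of $R$}, and
\begin{equation}\label{eq:measure}
\int U_i\,dP=\hbox{the mean of $R_{yz}$ over the pairs with $\partial(y,z)=i$}.
\end{equation}
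We apply this to entrywise powers of Gram matrices, as in the usual proof of the Krein conditions.

\begin{lemma}\label{lem:known}
Let $\G$ be distance-regular with $D\ge3$, $k\ge3$, second largest eigenvalue $\theta$ and least
eigenvalue $\theta_D$.
\begin{itemize}
\item[(i)] The numbers $U_i(\theta/k)$ strictly decrease and the last one is negative
{\rm(see \cite[Section 4.1]{BCN})}.
\item[(ii)] Apart from one copy of $a_1$, the eigenvalues of the graph induced on a neighbourhood
lie between $-1-b_1/(\theta+1)$ and $-1-b_1/(\theta_D+1)$. If $c_2\ge2$, then $\theta\le b_1-1$ or
$\G$ is the icosahedron {\rm(Terwilliger, see \cite[Theorem 4.4.3]{BCN})}.
\item[(iii)] We have $k_2>k$, unless the intersection array is $\{k,c_2,1;1,c_2,k\}$ with $c_2\ge2$.
Moreover, $k_i\ge k_2$ for $2\le i\le D-2$, and if $a_1>0$ then $a_i>0$ for $0<i<D$
{\rm\cite[1.5.5, 5.1.1, 5.5.1]{BCN}}.
\item[(iv)] If $\G=\cay(G;S)$ with $G$ abelian, then multiplication by an integer coprime to $|G|$
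permutes the sets $S_i$ {\rm(Schur, see \cite[Theorem 23.9]{Wi})}.
\item[(v)] If every neighbourhood induces $T(n)$, $n\ge5$, then $\G$ is covered by the halved
$n$-cube {\rm(\cite[4.3.6, 4.3.9]{BCN}, \cite[Theorem 1.1]{Fa})}.
\end{itemize}
\end{lemma}

Suppose that $\pi:\Sigma\to\G$ is a covering of distance-regular graphs which is not an isomorphism.
We mark the parameters of $\Sigma$ with a tilde. Let $t$ be the least index with
$b_t\ne\tilde b_t$ and put $\alpha=\tilde b_t-b_t$. Let $d$ be the least distance between distinct
vertices with the same image, and call two such vertices at distance $d$ {\em mates}. A pair at
distance $t+1$ is {\em short} if its images are at distance at most $t$.

\begin{lemma}\label{lem:cover}
The map $\pi$ preserves distances up to $t$, and $d\in\{2t,2t+1\}$. If $d=2t+1$, then
$c_t=\tilde c_t$. Whenever $\partial(x,y)=t$ in $\Sigma$, the pair $(x,y')$ is short for exactly
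$\alpha\ge1$ neighbours $y'$ of $y$, and $y$ lies on a geodesic from $x$ to a mate of $x$.
\end{lemma}
\proof
The map $\pi$ never increases distances, so the first claim and the count of short pairs follow by
induction on the distance. This also shows that $t$ exists. Applying the first claim along a
geodesic between mates gives $d\ge2t$, and shows that $d=2t$ implies $c_t>\tilde c_t$.
If $c_t>\tilde c_t$, then some geodesic from $\pi(y)$ to $\pi(x)$ lifts to a path of length $t$ from
$y$ to a vertex $x'\ne x$, so $d=2t$. Otherwise a short pair $(x,y')$ gives such a path of length at
most $t+1$, so $d=2t+1$. In both cases $x'$ is the required mate. \qed

\section{The graphs from the main result}\label{sec:graphs}

The graphs (i)--(v) are distance-regular Cayley graphs on abelian groups \cite[Section 9.2]{BCN}.
The value of $1-\theta/k$ is $q/(n(q-1))$ in (i) and (ii), $4/n$ in (iii) and (iv), and
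$8(n-2)/(n(n-1))$ in (v). Thus $\theta\ge k/2$ when $k$ is large. All five families occur in
Theorem~\ref{the:main} for large $n$: define $H$ by the vanishing of one factor in (i)--(iii), and
by the equality of the first two coordinates in (iv) and (v).

Next let $H$ be any proper subgroup of $G$. Enlarge it to a subgroup of prime index $p$ and put
$m=|S\setminus H|$. The mean of $\chi(S)$ over the nontrivial characters of $G/H$ is $k-mp/(p-1)$.
Hence $\theta\ge k-2m$, and the classification in Theorem~\ref{the:spec} implies the one in
Theorem~\ref{the:main}.

For sharpness, let $G$ consist of the $r\times r$ matrices over $\ZZ_2$, $r\ge3$, and let $S$ consist
of those of rank one. This bilinear forms graph is distance-regular with $k=(2^r-1)^2$,
$a_1=2^{r+1}-4$ and $c_2=6$ \cite[Section 9.5]{BCN}. No graph in our list has these parameters.
If $H$ is defined by the vanishing of one entry, then $m=4^{r-1}$. So $m/k\to1/4$ and
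$\liminf\theta/k\ge1/2$.

\medskip
It remains to prove Theorem~\ref{the:cover} and the ``only if'' part of Theorem~\ref{the:spec}.
Unless stated otherwise, $c,C>0$ and the constants implied by $O(\cdot)$ are absolute, and ``large''
means larger than an absolute constant.

\begin{notation}\label{blank}
Let $\G=\cay(G;S)$ be distance-regular, with $G$ abelian, $k\ge3$ and second largest eigenvalue
$\theta\ge k/2$. Let $\Delta$ be the graph induced on $S$. Put
$$
\rho=\frac\theta k,\qquad \sigma=\frac{\theta+1}{b_1},\qquad u_i=U_i(\rho),\qquad
\delta_i=\frac{u_i-u_{i+1}}{1-\rho},\qquad f(g)=\frac{1-u_{\partial(g)}}{1-\rho}.
$$
\end{notation}

By \eqref{eq:rec} we have $\delta_0=1$, $\delta_1=\sigma$ and $b_i\delta_i=c_i\delta_{i-1}+ku_i$.
Thus $f$ equals $1$ on $S$, equals $1+\sigma$ on $S_2$, and is larger on the further spheres.

\begin{lemma}\label{lem:basic}
Let $\G$ be as in Notation~\ref{blank}. Then $D\ge3$, $k_2>k$, $c_2$ is even and
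$1/2\le\rho<\sigma\le1$.
\end{lemma}
\proof
Clearly $D\ne1$ and $\rho<\sigma$. If $D=2$, then $\theta\theta_D=c_2-k$ gives $\theta_D>-2$. Among
connected regular graphs only complete graphs and odd cycles have this property. So $D\ge3$.
The icosahedron has $\theta<k/2$, so $c_2\ge2$ implies $\sigma\le1$. For the exceptional array in
Lemma~\ref{lem:known}(iii) this gives $c_2=b_1>k/2>a_1$. But for that array
$\theta^2+(c_2-a_1)\theta=k$, which forces $k\le2$. Hence $k_2>k$. Finally,
\begin{equation}\label{eq:parity}
|\{s\in S:2s=g\}|\equiv|\{(s,s')\in S\times S:s+s'=g\}|\pmod2,
\end{equation}
so an odd $c_2$ would give $k_2\le k$. \qed

The next lemma is similar in spirit to the tradeoff between growth and spectral gap in \cite{Ki2}.

\begin{lemma}\label{lem:growth}
Let $\G$ be as in Notation~\ref{blank}, let $j\ge1$, and suppose $\rho\le1-\varepsilon$ with
$\varepsilon>0$. Then $k-b_j=O(a_1+1)$, the constant depending only on $j$ and $\varepsilon$.
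\end{lemma}
\proof
We use induction on $j$, and may assume that $\beta=(a_1+1)/k$ is small. Then $j\le D$, and
$U_i(x)=x^i+O(\beta)$ on $[-1,1]$ for $i\le\max(j,2)$. Let $P$ be the measure of the matrix
$(u_{\partial(y,z)}^2)$. By \eqref{eq:measure} it has mean $\rho^2$ and variance $O(\beta)$, so
$\int xU_j\,dP-(\rho u_j)^2=O(\beta)$. By \eqref{eq:rec} and \eqref{eq:measure} the left side equals
$$
\frac{b_j(u_{j+1}-\rho u_j)^2+a_j(u_j-\rho u_j)^2+c_j(u_{j-1}-\rho u_j)^2}{k}
\ \ge\ \frac{k-b_j}{k}\,\varepsilon^2u_j^2 .
$$
Since $u_j\ge2^{-j}-O(\beta)$, the result follows. \qed

\begin{proposition}\label{prop:rational}
Let $\G$ be as in Notation~\ref{blank}. If $k$ is large, then $S$ is rational.
\end{proposition}
\proof
Suppose that $T=jS\ne S$, with $j$ coprime to $|G|$. By Lemmas~\ref{lem:known} and \ref{lem:basic},
$T$ is $S_{D-1}$ or $S_D$. So the group $M$ of units modulo $|G|$ which fix $S$ has index at most $3$.

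We first bound $D$. For a maximal prime power $p^a$ dividing $|G|$, let $M_p\subseteq\ZZ_{p^a}$
consist of the elements of $M$ which are $1$ modulo $|G|/p^a$. The symmetric set $M_p-M_p$ contains
$0$ and has density at least $1/6$, so its $18$-fold sum is the subgroup $p^b\ZZ_{p^a}$ it generates.
As $M_p\subseteq1+p^b\ZZ_{p^a}$, we have $\varphi(p^b)\le3$, and so $p^b$ divides $12$. Hence every
multiple of $12$ modulo $|G|$ is a sum of $36$ elements of $M=-M$, and every residue is a sum of at
most $42$. Thus $\partial(js)\le42$ for $s\in S$, and $D\le43$. The triangle inequality in the
standard representation gives $1<1-u_D\le D^2(1-\rho)$. Lemma~\ref{lem:growth}, applied to
$b_{43}=0$, now yields $a_1\ge ck$.

We have $T-T\subseteq\{0\}\cup T\cup jS_2$ and $jS_2\ne S$, so $T$ contains no edge. As $a_1>0$, this
forces $T=S_D$ and $a_D=0$. The same applies to $j^{-1}$, so $jT=S$. The set $j(T+S_2)=S+jS_2$ meets
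three spheres, hence so does $T+S_2$. Therefore $T+S_2$ meets $T$, which gives $jS_2=S_2$.

Each $y\in T$ is thus at distance $2$ from exactly $b_1$ elements of $T$. Counting paths of length
two gives $k(b_{D-1}-1)=b_1c_2$. The neighbours in $T$ of a vertex of $S_{D-1}$ are pairwise
nonadjacent, and by Lemma~\ref{lem:known}(ii) the eigenvalues of $\Delta$ exceed $-3$. Hoffman's
bound gives $b_{D-1}\le3k/(a_1+3)=O(1)$. So $k/b_1$, which is less than $2$ because $\sigma\le1$, has
bounded denominator. Hence $b_1\ge(1/2+c)k$.

Choose a character with $\chi(S)=\theta$. Then $\theta'=\chi^j(S)=\chi(T)=ku_D$ is a negative
eigenvalue. Since $jS_2=S_2$, both $\theta$ and $\theta'$ are roots of $x^2-a_1x=k+c_2\chi(S_2)$. So
$\theta'=a_1-\theta\le-ck$. By Lemma~\ref{lem:known}(ii), all eigenvalues of $\Delta$ but one are
$O(1)$. Summing their squares gives $ka_1=a_1^2+O(k)$, contrary to $ck\le a_1<k/2$. \qed

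From now on {\em we assume that $S$ is rational}. Since $u_{\partial(g)}$ is the mean of $\chi(g)$
over the characters with $\chi(S)=\theta$, we have $f(g)=\sum_\chi\nu(\chi)(1-\chi(g))$, where
$\nu\ge0$ is invariant under algebraic conjugation. For a root of unity $\zeta$ of order $o$, let
$\omega(\zeta)=1-\mu(o)/\varphi(o)$ be the mean of the conjugates of $1-\zeta$. For a subgroup $K$,
a nontrivial character $\psi$ of $K$ and $g\in G$, orthogonality gives
\begin{gather}
f_K(g):=\frac1{|K|}\sum_{x\in K}\big(f(g+x)-f(x)\big)
=\sum_{\chi|_K=1}\nu(\chi)\big(1-\mathrm{Re}\,\chi(g)\big)
=\sum_{\chi|_K=1}\nu(\chi)\,\omega(\chi(g)),\label{eq:quot}\\
\Big|\sum_{x\in K}\psi(x)f(g+x)\Big|\le-\sum_{x\in K}\psi(x)f(x).\label{eq:coset}
\end{gather}
A character of a direct sum is called {\em full} if it is nontrivial on every summand.

\begin{lemma}\label{lem:lines}
Let $\G$ be as in Notation~\ref{blank}, and let $L_1,\dots,L_r\subseteq S\cup\{0\}$, $r\le D$, be
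subgroups of order $q$. Suppose that a sum of $h$ nonzero elements from different $L_i$ lies in $S_h$
for $h<r$, and in $S_{r-1}\cup S_r$ for $h=r$. Let $E\subseteq\prod_i(L_i\setminus\{0\})$ consist of
the tuples with sum in $S_{r-1}$. If $E\ne\emptyset$ and
$\sum_h(-1)^h\binom rhu_h<u_{r-1}-u_r$, then $r$ is even and $|E|\ge(q/2)^r$.
\end{lemma}
\proof
The function $x\mapsto u_{\partial(x_1+\dots+x_r)}$ is positive definite on $\bigoplus L_i$. Hence
$\sum_h(-1)^h\binom rhu_h+(u_{r-1}-u_r)\psi(E)\ge0$ for every full $\psi$. By rationality $\psi(E)$ is
an integer, so $\psi(E)\ge0$. These numbers add up to $(-1)^r|E|$, so $r$ is even. Now fix $x\in E$ and
take the alternating sum of the indicator of $E$ over the $2^r$ tuples obtained from $x$ by replacing
entries with zeros. Fourier inversion gives
$1=q^{-r}\sum_{\psi\ \rm full}\psi(E)\prod_i(\psi_i(x_i)-1)\le q^{-r}2^r|E|$. \qed

Sections \ref{sec:odd} and \ref{sec:even} prove Theorem~\ref{the:cover} for odd and for even $|G|$.
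Sections \ref{sec:proper}--\ref{sec:three} show that for large $k$ the covering is an isomorphism or
a folding.

\section{Case $|G|$ odd}\label{sec:odd}

Put $X=S\cup\{0\}$, and for $a,b\in S$ write $a\approx b$ if $a-b\in X$. Note that $2S=S$.

\begin{lemma}\label{lem:odd}
Let $\G$ be as in Notation~\ref{blank} with $|G|$ odd, and let $K\subseteq X\cup S_2$ be a subgroup.
Then $\approx$ is an equivalence relation on $S\cap K$, and each class together with $0$ is a
subgroup.
\end{lemma}
\proof
For a nontrivial character $\psi$ of $K$, the integer $\psi(S_2\cap K)$ is at most $1/\sigma<2$ by
\eqref{eq:coset}. Hence on $K$ we have $\partial(x)=\sum_{\psi\ne1}m_\psi(1-\mathrm{Re}\,\psi(x))$,
where $m_\psi=(1-\psi(S_2\cap K))/|K|\ge0$. Below we consider only characters with $m_\psi>0$.
For $a,b\in S\cap K$ we obtain
\begin{align*}
\sum m_\psi(\mathrm{Im}\,\psi(a)+\mathrm{Im}\,\psi(b))^2&=1+\partial(a+b)-\partial(a-b),\\
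2\sum m_\psi(1-\mathrm{Re}\,\psi(a))(1-\mathrm{Re}\,\psi(b))&=4-\partial(a+b)-\partial(a-b).
\end{align*}
If $\partial(a-b)=2>\partial(a+b)$, then $\partial(a+b)=1$ and the first sum vanishes. As $|K|$ is
odd, this gives $\psi(a+b)=1$ for all $\psi$, so $\partial(a+b)=0$, a contradiction. Thus $a+b\in X$ if
and only if $a-b\in X$. By the second identity, $a\approx b$ if and only if some $\psi$ is nontrivial
on both $a$ and $b$.

Suppose that $a\approx b\approx c$ but $a\not\approx c$. Some $\psi$ is nontrivial on $b$ and $c$. It
is trivial on $a$, hence nontrivial on $b+a$. So $b+a\in S$ and $a\approx b+a\approx c$. The same holds
for $b+c$. By induction $b+V\subseteq S$, where $V=\la a,c\ra$. The formula for $\partial$ shows that
its mean on $V$ is at most its mean on $b+V$, which is $1$. But no $\psi$ is nontrivial on both $a$
and $c$, so $\partial(x+y)=\partial(x)+\partial(y)$ for $x\in\la a\ra$, $y\in\la c\ra$. The mean on $V$
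is therefore at least $2/3+2/3$, a contradiction. So $\approx$ is transitive. Finally, if $a\approx b$,
then $a+b=0$ or $a+b\approx a$. \qed

\begin{proposition}\label{prop:odd}
Theorem~\ref{the:cover} holds if $|G|$ is odd.
\end{proposition}
\proof
Every element of a cyclic group of odd order is a sum of two generators. So Lemma~\ref{lem:odd}
applies to $\la s\ra$ for $s\in S$, and gives $\la s\ra\subseteq X$. Let $L_1,\dots,L_n$ be the
maximal subgroups contained in $X$. Applying the lemma to $L_i+L_j$, we see that the sets
$L_i\setminus\{0\}$ are the components of $\Delta$. Hence $|L_i|=q=a_1+2$, and summation
$\bigoplus L_i\to G$ is a covering $H(n,q)\to\G$ whose kernel has no element of weight $1$, $2$ or $3$.

Suppose that the kernel has an element of weight $4$. Passing to a multiple, we get
$s_1+s_2+s_3+s_4=0$ with all $s_i$ of prime order $p$ and in different $L_i$. A character is
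nontrivial on at most as many of $s_1+s_2$, $s_1+s_3$, $s_1+s_4$ as of $s_1,\dots,s_4$. Since $\omega$
is constant on roots of order $p$, \eqref{eq:quot} with $K=0$ gives $3(1+\sigma)\le4$, which is false.
An element of weight $5$ is excluded by Lemma~\ref{lem:lines} with $r=3$, because
$1-3u_1+2u_2=(1-\rho)(1-2\sigma)<0$. \qed

\section{Case $|G|$ even}\label{sec:even}

\begin{lemma}
Let $\G$ be as in Notation~\ref{blank} with $|G|$ even. Then $S_2$ contains an involution.
\end{lemma}
\proof
By \eqref{eq:parity}, an odd $a_1$ would give $G=2G$. So both $a_1$ and $c_2$ are even. If the lemma
fails, then $0$ and the involutions in $S$ form a subgroup $V$. As $\G$ is not complete,
$S\not\subseteq V$. For $s\in S\setminus V$ the set $Y=\{x\in V:s+x\in S\}$ has even size, by
\eqref{eq:parity} with $g=2s$. For a nontrivial character $\psi$ of $V$, the even integer $\psi(Y)$
satisfies $\sigma|\psi(Y)|\le1$ by \eqref{eq:coset}, so it is zero. Thus $Y=V\ne0$. Hence $S\cup\{0\}$
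is a union of cosets of $V$, and $a_1=k-1$, a contradiction. \qed

Fix an involution $z\in S_2$. Let $\Omega$ be the set of common neighbours of $0$ and $z$, and put
$Q=\Omega\cup\{0,z\}$. Suppose that $K\subseteq Q$ is a subgroup containing $z$. We claim:
\begin{equation}\label{eq:rigid}
\hbox{if $g+K\subseteq S\cup S_2$, then $|\{x,x+z\}\cap S|$ is constant for $x\in g+K$.}
\end{equation}
Indeed, let $Y=\{x\in K:g+x\in S_2\}$. For each nontrivial character $\psi$ of $K/\la z\ra$,
\eqref{eq:coset} gives $|\psi(Y)|\le(1-\sigma)/\sigma<1$. This bounds all conjugates of the algebraic
integer $\psi(Y)$, so $\psi(Y)=0$, and \eqref{eq:rigid} follows.

\begin{lemma}\label{lem:Q}
The set $Q$ is a subgroup of $G$.
\end{lemma}
\proof
The set $Q$ is invariant under addition of $z$ and under multiplication by integers coprime to $|G|$.
Put $\bar f=f_{\la z\ra}$ and $\tau=(1-\sigma)/2<1/4$. Then $\bar f$ is $0$ on $\la z\ra$, is $\tau$ on
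$\Omega$, and is at least $1/2$ outside $Q$. By \eqref{eq:quot} and the Cauchy--Schwarz inequality,
$$
\bar f(a+b)+\bar f(a-b)\le2\bar f(a)+2\bar f(b),\qquad
|\bar f(a+b)-\bar f(a-b)|^2\le\bar f(2a)\bar f(2b).
$$
So for $a,b\in Q$ at least one of $a\pm b$ is in $Q$, and both are if $2a,2b\in Q$. In particular
$K=\{a:\la a\ra\subseteq Q\}$ is a subgroup. We also note that $\omega(\zeta^2)\le3\omega(\zeta)$
always holds, and that $\omega(\zeta^2)\le2\omega(\zeta)$ unless $\zeta$ has order $6$.

Suppose that $Q\ne K$. Then there is $a\in Q$ with $2a\notin Q$. By \eqref{eq:rigid}, $Q$ is a union of
cosets of $K$. Hence $f_K(a)=(1-\sigma)/|K|$ and $f_K(2a)\ge f_K(a)+\sigma/2$. Since
$f_K(2a)\le3f_K(a)$, we get $|K|<4$, that is $K=\la z\ra$.

Now choose $a\in\Omega$ whose order $o$ modulo $\la z\ra$ is least. If $6\nmid o$, then
$Q\cap\la a,z\ra$ is closed under doubling and hence is a subgroup, contrary to $a\notin K$. So
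$6\mid o$. If $o>6$, pick $j$ coprime to $|G|$ with $j\not\equiv\pm1\pmod o$. One of $(j\pm1)a$ lies in
$\Omega$ and has smaller order, which is impossible. Thus $o=6$, and $2a\notin Q$ by minimality.
As $\bar f(2a)\le3\tau<(1+\sigma)/2$, exactly one of $2a$, $2a+z$ is in $S$. So $\bar f(2a)=1/2$ and
$3a,3a+z\in S\cup S_2$, whence $\bar f(3a)\in\{\tau,1/2,(1+\sigma)/2\}$. However, sixth roots of unity
satisfy $2\omega(\zeta^2)-2\omega(\zeta)\le\omega(\zeta^3)\le\omega(\zeta)+\omega(\zeta^2)$. This gives
$\sigma\le\bar f(3a)\le1-\sigma/2$, which excludes all three values. \qed

Write $|Q|=c_2+2=2r$ and $S\setminus Q=A\cup B$, where the elements of $A$ are at distance $2$ from $z$
and those of $B$ at distance $3$. Elements of $B$ have no neighbours in $\Omega$. By \eqref{eq:rigid},
each element of $A$ is adjacent to exactly one vertex of every pair $\{x,x+z\}\subseteq Q$. Counting the
edges between $\Omega$ and $A$ gives $c_2(a_1-c_2+2)=a_2c_2/2$, that is
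\begin{equation}\label{eq:a2}
a_2=2a_1-2c_2+4.
\end{equation}
This is a case of equality in Terwilliger's bound \cite[Theorem 5.2.1]{BCN}. His argument therefore
gives information on all induced quadrangles.

\begin{lemma}\label{lem:quad}
Let $x_1x_2x_3x_4$ be an induced quadrangle of $\G$ and let $y$ be a further vertex.
\begin{itemize}
\item[(i)] If $y$ is adjacent to two opposite vertices, then it is adjacent to all four.
\item[(ii)] If $y\sim x_1$ and $\partial(y,x_3)\le2$, then $y\sim x_2$ or $y\sim x_4$.
\end{itemize}
\end{lemma}
\proof
At most $c_2-2$ neighbours of $x_1$ are adjacent to both $x_2$ and $x_4$, so at least $2a_1-c_2+2$ are
adjacent to one of them. At most $c_2-2$ of these are adjacent to $x_3$, and the others are among the
$a_2$ neighbours of $x_1$ at distance $2$ from $x_3$. By \eqref{eq:a2} equality holds throughout. Both
claims follow by symmetry. \qed

We now construct a covering with the same $k$, $a_1$ and $c_2$ as $\G$. Hamming graphs, Doob graphs and
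halved cubes satisfy \eqref{eq:a2}, so $b_2$ will agree too. By Lemma~\ref{lem:cover} this will
complete the proof of Theorem~\ref{the:cover}.

\subsection{Subcase $c_2=2$}

\begin{proposition}\label{prop:c2}
Let $\G$ be as in Notation~\ref{blank} with $|G|$ even and $c_2=2$. Then $\G$ is covered by a Hamming
or Doob graph with $q=a_1+2$.
\end{proposition}
\proof
Let $a,b,c$ be an induced path in $\Delta$. The element $a-c=(a-b)+(b-c)$ is an ordered sum of two
elements of $S$ in exactly two ways. So either $b=a+c$, or $c=-a$ and $2b=0$. In the latter case
$2a\ne0$. The same alternative, applied to paths with middle vertex $a$, then shows that $b$ is adjacent
to all other neighbours of $a$ in $\Delta$ except possibly $a-b$. But $b\sim a-b$ too, since $2b=0$. As
$\Delta$ is regular, $a$ and $b$ have the same closed neighbourhood, contrary to $a\not\sim c$. Thus
always $b=a+c$.

A third neighbour of $b$ in $\Delta$ would be adjacent to $a$ and $c$, hence equal to $a+c=b$. So a
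noncomplete component of $\Delta$ is a cycle, and its consecutive vertices satisfy
$x_{i+1}=x_i-x_{i-1}$. It is therefore a hexagon $\{\pm a,\pm c,\pm(a+c)\}$. A complete component with
at least two vertices contains the difference of any two distinct ones, so together with $0$ it is a
subgroup.

Let $a$ lie in a hexagon, or be isolated in $\Delta$ with $2a\ne0$. Then $2a\in S_2$, so by
\eqref{eq:parity} there is an involution $y$ with $a+y\in S$. No involution is adjacent to $a$ in
$\Delta$, so $y\in S_2$. The common neighbours of $0$ and $y$ include $a$, $-a$ and $a+y$. Hence
$a+y=-a$ and $4a=0$.

Thus $S$ is a disjoint union of bijective images, under group homomorphisms, of the connection sets of
complete graphs $K_q$, of quadrangles $\cay(\ZZ_4;\{\pm1\})$ (only if $q=2$), and of Shrikhande graphs
(only if $q=4$). The sum of these homomorphisms is the required covering. \qed

\subsection{Subcase $c_2\ge4$}

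\begin{proposition}
Let $\G$ be as in Notation~\ref{blank} with $|G|$ even and $c_2\ge4$. Then $c_2=6$ and
$\Delta\cong T(n)$ for some $n\ge5$. Consequently $\G$ is covered by the halved $n$-cube.
\end{proposition}
\proof
We have $r\ge3$ and $a_1>0$, so $|A|=a_2>0$. For $s\in A$ let $Y=Y_s$ be the set of its $r$ neighbours
in $Q$. The elements of $S$ in $s+Q$ are the $s-y$ with $y\in Y$, and $Y_{s-y}=Y-y$. Fix $y_0\in Y$ and
put $a=y_0+z$. The $2r-2$ common neighbours of $a$ and $s$ are
\begin{equation}\label{eq:mu}
y\quad\hbox{and}\quad s+a-y'\qquad(y,y'\in Y\setminus\{y_0\}).
\end{equation}
Here $y\not\sim s+a-y'$ exactly when $y'+y-y_0\in Y$. By Lemma~\ref{lem:quad}(i), for each $y$ this
happens at most once. As $y_0$ is arbitrary, $|Y\cap(Y-x)|\le2$ for all nonzero $x\in Q$. For
$x\in\Omega$ the sizes for $x$ and $x+z$ add up to $r$, so $r\le4$.

Suppose that $r=3$. Then $Q=\ZZ_6$, and $Y$ consists of three consecutive residues. Each coset of $Q$
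meeting $A$ contributes each of the sets $\{4,5,0\}$, $\{5,0,1\}$, $\{0,1,2\}$ once. So the residue $1$
has larger degree in $\Delta$ than the residue $2$, a contradiction.

Hence $r=4$, $c_2=6$, and $|Y\cap(Y-x)|=2$ for all $x\in\Omega$. Taking $y=0$ in \eqref{eq:mu}, we see
that any nonadjacent $a\in\Omega$ and $s\in A$ lie in an induced quadrangle $0,a,g,s$. The set $\Omega$
induces an octahedron, and $F_s=Y_s\setminus\{0\}$ is one of its faces. The four faces coming from one
coset meet pairwise in a single vertex.

Let $s,s'\in A$ lie in different cosets of $Q$. We claim that $s\sim s'$ implies $F_s=F_{s'}$, and that
$|F_s\cap F_{s'}|\ge2$ implies $s\sim s'$. The first claim follows from \eqref{eq:mu} applied to a
vertex $a\in F_{s'}\setminus F_s$. For the second, take distinct $b,c\in F_s\cap F_{s'}$ and an induced
quadrangle $0,c+z,g,s$. By Lemma~\ref{lem:quad}(i) we have $b\sim g$, so $\partial(s',g)\le2$.
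Since $s'\not\sim c+z$, Lemma~\ref{lem:quad}(ii) gives $s'\sim s$.

It follows that all cosets give the same four faces $F_1,\dots,F_4$, since every other face shares an
edge with one of these. Label the vertex in $F_i\cap F_j$ by $ij$. Number the cosets meeting $A$ by
$5,\dots,n$, and label the element of coset $\beta$ with face $F_i$ by $i\beta$. Then $\Omega\cup A$
induces the subgraph of $T(n)$ on the pairs meeting $\{1,2,3,4\}$, and $a_1=2n-4$.

Let $s\in B$ and $a\in\Omega$. The quadrangle $0,a,a+s,s$ is induced, so $a$ and $s$ have exactly four
common neighbours in $\Delta$, all in $A$. Varying $a$, we find that for each $i\le4$ the vertex $s$ has
exactly two neighbours $i\beta$. The two values of $\beta$ do not depend on $i$, by
Lemma~\ref{lem:quad}(i) for the quadrangles $i\beta,j\beta,j\gamma,i\gamma$. Label $s$ by this pair.
For $\beta\ne\gamma$, the vertices $1\beta$ and $2\gamma$ have at least four common neighbours in
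$\Delta$ by Lemma~\ref{lem:quad}(i), and only three in $\Omega\cup A$. So every label $\beta\gamma$
occurs. It occurs only once, because $1\beta$ has degree $2n-4$.

Finally, if disjoint labels $\beta\gamma$ and $\beta'\gamma'$ were adjacent, then the quadrangle
$\beta\gamma,1\beta,1\beta',\beta'\gamma'$ and the vertex $1\gamma$ would contradict
Lemma~\ref{lem:quad}(i). So $\Delta$ is a spanning subgraph of $T(n)$ of the same valency. Thus
$\Delta\cong T(n)$, and Lemma~\ref{lem:known}(v) applies. \qed

\section{Proper coverings}\label{sec:proper}

A Hamming graph with $\theta\ge k/2$ has $n\ge3$. So to prove Theorem~\ref{the:spec} it remains to show
that the following situation is impossible.

\begin{notation}\label{blank2}
Let $\G$ be as in Notation~\ref{blank} with $k$ large, and let $\pi:\Sigma\to\G$ be the covering
constructed above. Here $\Sigma$ is a Hamming or Doob graph of diameter $n$, or the halved $n$-cube.
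Assume that $\pi$ is not an isomorphism and that $\G$ is not a folded cube or a folded halved cube.
Let $t\ge3$, $d$ and $\alpha$ be as in Lemma~\ref{lem:cover}. Let $y\mapsto\hat y$ be the lift to
$\Sigma$ of the standard $\theta$-representation of $\G$, and put $e=u_t-\tilde U_{t+1}(\rho)$.
\end{notation}

By Propositions \ref{prop:odd} and \ref{prop:c2}, for Hamming and Doob graphs $\pi$ is a group
homomorphism. If $q>4$, it is the summation map $\bigoplus L_i\to G$ for subgroups
$L_i\subseteq S\cup\{0\}$ of order $q$.

\begin{lemma}\label{lem:size}
With Notation~\ref{blank2} we have $t\le6\sqrt n$ and $k\le n^{2t/(t-1)}$. In particular, $n$ is large.
\end{lemma}
\proof
Put $(t^*,d^*)=(t,d)$, except that for a halved cube we work in $H(n,2)$ and put $(t^*,d^*)=(2t,2d)$.
Fix $x,y\in\Sigma$ at distance $t^*-2$. Let $B$ be the set of neighbours of $y$ which are farther from
$x$. If $y$ lies on a geodesic from $x$ to a mate $x'$ of $x$, the {\em petal} of $x'$ is the set of
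neighbours of $y$ closer to $x'$. It is a subset of $B$ of size $\ell=d^*-t^*+2$. The {\em position} of
a neighbour of $y$ is the coordinate in which it differs from $y$ in a Hamming graph, and is the
neighbour itself in a Doob graph. There are at most $3n$ positions, and each petal occupies $\ell$ of
them. Two mates of $x$ are at distance at least $d^*\ge2\ell-6$, so their petals share at most $6$
positions.

If a petal equals $B$, then $\ell=(q-1)(n-t^*+2)$. This forces $q=2$ and $d^*=n$, so $\G$ is one of the
excluded folded graphs. Hence there are a petal $Z$ and a vertex $p\in B\setminus Z$. At least $\ell-2$
vertices $p'\in Z$ belong to a different Cartesian factor than $p$. Lemma~\ref{lem:cover}, applied to
the fourth vertex of the quadrangle on $p,y,p'$, gives a petal containing $p$ and $p'$. So there are at
least $r=\lceil(\ell-2)/6\rceil$ petals, and $3n\ge r\ell-6\binom r2\ge r\ell/2$. This yields
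$t\le\ell-2\le6\sqrt n$.

The bound on $k$ needs proof only for $\Sigma=H(n,q)$. The $(q-1)^t$ vertices differing from $x$ in
exactly $t$ given coordinates lie on geodesics to distinct mates of $x$. At most $q-1$ mates differ from
$x$ in the same $d$ coordinates. Hence $(q-1)^{t-1}\le n^{d-t}\le n^{t+1}$. \qed

\begin{lemma}\label{lem:e}
With Notation~\ref{blank2} we have $D>t$ and $u_t-u_{t+1}\ge e\ge3^{-t}(1-\rho)$. If $t\le5$, then
$1-\rho\ge c$.
\end{lemma}
\proof
By Lemma~\ref{lem:size}, $k-b_j\le k/18$ for $j<t$. So \eqref{eq:rec} gives $u_{j+1}\ge u_j/3$ for
$j<t$ by induction. In $\Sigma$ it gives $\tilde b_te=(k-\theta)u_t+\tilde c_t(u_{t-1}-u_t)$, whence
$e\ge3^{-t}(1-\rho)$. The mean inner product at distance $t+1$ in $\Sigma$ is $u_t-e$, while short pairs
have inner product at least $u_t$. So $D>t$ and $u_{t+1}\le u_t-e$.

Choose an isometric $t$-cube in $\Sigma$ with opposite vertices $x,y$, and a neighbour $y'$ of $y$ with
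$(x,y')$ short. Let $F=\sum_p(-1)^{\partial(x,p)}\hat p$, summed over the cube. The alternating sum over
a quadrangle has squared norm $4(1-\rho)(1-\sigma)\le4(1-\rho)^2$. Hence
$|\la F,\hat y-\hat y'\ra|\le2^t(1-\rho)^{3/2}$. The same bound holds in the standard representation of
$\Sigma$. The two inner products differ only in the term for $(x,y')$, and there by at least $e$. Thus
$3^{-t}(1-\rho)\le2^{t+1}(1-\rho)^{3/2}$. \qed

Consider now any $\theta$-representation of a Hamming or Doob graph of diameter $n$, or of the halved
$n$-cube. Let $V_j$ be the variance of the inner products at distance $j$. Let $P$ be the measure of the
entrywise square of the Gram matrix, and let $P_0$ be the same measure for the standard representation.
With $U_j$ and $\rho$ referring to this graph, put $\xi=x-\rho^2$.

\begin{lemma}\label{lem:moment}
We have $V_j=\int U_j\,d(P-P_0)$, and $\int\xi^{2m}dP_0\le(Cm(1-\rho)/n)^m$ for $m\ge1$. For large $n$,
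$m\le3$ and $j\le12$ it follows that
\begin{equation}\label{eq:V}
V_j=O(n^{-m}+V_1+\dots+V_{2m}).
\end{equation}
\end{lemma}
\proof
The first claim is \eqref{eq:measure}. As $P_0$ depends only on $\theta$ and the intersection numbers,
we may ignore Doob graphs. The standard Gram matrix is the mean of $\chi(y-z)$ over the characters of
$\ZZ_q^n$ of some weight $w$, where $q=2$ and $w\le n/2$ for the halved cube. A character of weight $h$
has normalized eigenvalue $1-qh/(n(q-1))$ or $1-4h(n-h)/(n(n-1))$, respectively. This is an
$O(1/n)$-Lipschitz function of $h$, and $w/n\le1-\rho$. The measure $P_0$, whose mean is $\rho^2$, is
the distribution of this function when $h$ is the weight of the product of two independent uniform
characters of weight $w$. Here $h=2w-I-I'$, where the overlap $I\le w$ of the supports is hypergeometric
and, given $I$, the number $I'$ of cancellations is binomial. Hoeffding's inequalities \cite{Ho} give
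$\Pr(|h-\mathbb Eh|\ge a)\le4\exp(-ca^2/w)$, and the moment bound follows.

For $j\le12$, the transition matrices between $U_0,\dots,U_j$ and $1,\xi,\dots,\xi^j$ have bounded
entries. So $\int\xi^i\,d(P-P_0)=O(V_1+\dots+V_{2m})$ for $i\le2m$. For $i>2m$ use
$|\xi|^i\le2^{i-2m}\xi^{2m}$. \qed

\begin{proposition}\label{prop:five}
With Notation~\ref{blank2} we have $t\le5$. If $t\ge4$, then $\alpha/k=O(n^{-2})$.
\end{proposition}
\proof
Let $t\ge4$ and $m=\lfloor t/2\rfloor$. For the lifted representation $V_1=\dots=V_t=0$, so $P$ and
$P_0$ have the same moments up to degree $t$. The short pairs give $V_{t+1}\ge e^2\alpha/k$. The leading
coefficient of $\tilde U_{t+1}$ is at most $2^t$, and $|\xi|\le2$. Hence
$$
e^2\alpha/k\le2^t\Big|\int\xi^{t+1}d(P-P_0)\Big|\le2^{t+3}\int\xi^{2m}dP_0 .
$$
By Lemmas \ref{lem:e} and \ref{lem:moment}, $\alpha/k\le(Cm/n)^m$ for a new constant $C$. This bound
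decreases with $m$ in the range $m\le3\sqrt n$. So it is $O(n^{-2})$, and it is $O(n^{-3})$ if $t\ge6$.
The latter is impossible, since then $k\le n^{12/5}$. \qed

\section{Case $\Sigma$ is a halved cube or $t\in\{4,5\}$}

From now on $t\le5$, so $e\ge c$ by Lemma~\ref{lem:e}.

\begin{proposition}
With Notation~\ref{blank2}, the graph $\Sigma$ is not a halved cube.
\end{proposition}
\proof
Suppose it is. Put $\theta^*=\sqrt{n+2\theta}\ge n/2$, and for a vertex $z$ of odd weight in $H(n,2)$
define $\hat z=(\theta^*)^{-1}\sum_{y\sim z}\hat y$. These are unit vectors, and we obtain a
$\theta^*$-representation of $H(n,2)$. Below, distances and variances refer to $H(n,2)$. Inner products
at distance less than $2t$ are determined by those of even vertices at distance at most $2t$. So
$V_j=0$ for $j<2t$. The short pairs give $V_{2t+2}\ge c\alpha/n^2$. For $t\ge4$ this contradicts
\eqref{eq:V} with $m=3$.

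Let $t=3$. Then \eqref{eq:V} with $m=2$ gives $\alpha=O(1)$. Call the difference between an inner
product and its standard value the {\em error} of the pair. For even vertices at distance $8$, short
pairs have proportion $O(n^{-2})$. The other pairs have a common error, which is $O(n^{-2})$ because the
mean error is zero. For odd vertices $z,z'$ at distance $6$, the error is $(\theta^*)^{-2}$ times the sum
of the errors of the pairs $y\sim z$, $y'\sim z'$ at distance $8$. So its mean absolute value is
$O(n^{-2})$. For fixed $y$, all these $y'$ are neighbours in $\Sigma$ of one vertex at distance $6$ from
$y$, so at most $\alpha$ of the pairs are short. Hence the error of $(z,z')$ is always $O(n^{-1})$. It
follows that $V_6=O(n^{-3})$. Now \eqref{eq:V} with $m=3$ gives $V_8=O(n^{-3})$, a contradiction. \qed

\begin{proposition}
With Notation~\ref{blank2} we have $t=3$.
\end{proposition}
\proof
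Suppose that $t\in\{4,5\}$. Proposition~\ref{prop:five} gives $1\le\alpha=O(q/n)$. So $q\ge cn>4$ and
$t\alpha/q\le1/2$. Put $K=L_1\oplus\dots\oplus L_t$, and let $\Pi$ be the orthogonal projection of
$\mathbb C^K$, with the counting norm, onto the span of the full characters. Fix a generator $s$ outside
$K$, and let $E_s$ be the set of $x\in K$ for which $(-s,x)$ is short. Write
$\la\hat x,\widehat{-s}\ra=F_0(x)+F_1(x)$, where $F_0(x)=u_{h+1}$ if $x$ has weight $h$. Then $F_1$
vanishes outside $E_s$ and is at least $e$ on $E_s$.

The Gram matrix of $(\hat x)_{x\in K}$ acts on the range of $\Pi$ as the scalar
$\sum_h(-1)^h\binom thu_h=O(1)$. So $\|\Pi(F_0+F_1)\|=O(1)$ by the Cauchy--Schwarz inequality. Also
$\Pi F_0$ is a bounded multiple of the projection of the indicator of $\{0\}$. Hence $\|\Pi F_1\|=O(1)$.
Each coset of an $L_i$ contains at most $\alpha$ points of $E_s$, so averaging $F_1$ over these cosets
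multiplies its squared norm by at most $\alpha/q$. Therefore
$\|F_1-\Pi F_1\|^2\le(t\alpha/q)\|F_1\|^2\le\|F_1\|^2/2$. We conclude that $|E_s|=O(1)$. Summing over
$s$ gives $\alpha(q-1)^t=O(nq)$, contrary to $q\ge cn$. \qed

\section{Case $t=3$}\label{sec:three}

Now $\Sigma$ is a Hamming or Doob graph and $d\in\{6,7\}$.

\subsection{Subcase $d=6$}

\begin{proposition}
With Notation~\ref{blank2} we have $d\ne6$.
\end{proposition}
\proof
Suppose that $d=6$. There is a geodesic from $0$ to a mate whose six steps lie in different Cartesian
factors. For Hamming graphs this is clear. In a Doob graph choose a geodesic from $0$ to a mate uniformly
at random. Its steps may be permuted, and every geodesic of length $3$ from $0$ has the same number
$2(c_3-3)$ of continuations. So any two steps are distributed as the first two steps of a uniform
geodesic of length $3$. They lie in the same factor with probability $O(1/n)$, and the claim follows.

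The two halves of this geodesic span two $3$-cubes meeting in its midpoint. Let $R_1,R_2,R_4,R_5$ be the
sums of $\hat p$ over the vertices of these cubes of weight $1,2,4,5$, respectively. Vertices of weights
$1$ and $5$ are mapped to neighbours of $0$, and these are at distance $2$ because $d=6$. All other
distances involved are at most $3$, hence preserved. Thus
$$
0\le\|R_1-R_2+R_4-R_5\|^2=12(1-u_2)-24(u_1-u_3)=12(1-\rho)(1-\sigma-2\delta_2).
$$
But $k\delta_2\ge b_2\delta_2>ku_2=\theta-\sigma(k-\theta)\ge(1-\sigma)k/2$, a contradiction. \qed

\subsection{Subcase $d=7$}

Here $c_3=3$. By Lemmas \ref{lem:growth} and \ref{lem:e} we have $k-b_j=O(q)$ for $j\le7$. In particular
$\alpha=O(q)$.

\begin{lemma}\label{lem:q}
With Notation~\ref{blank2}, if $d=7$ then $q=O(1)$.
\end{lemma}
\proof
We may assume that $q>4$. Subtracting consecutive relations \eqref{eq:rec} for $\Sigma$ shows that
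$1,\sigma,\delta_2,e/(1-\rho)$ are the values at $\sigma$ of the first four polynomials of $H(n-1,q)$.
With $\kappa=(1-\sigma)(\sigma+\frac1{q-1})/(n-2)$ this gives $\delta_2=\sigma^2-\kappa$ and
$\delta_3\ge e/(1-\rho)=\sigma^3-3\sigma\kappa+O(n^{-2})$. Hence
$$
1-3\sigma+3\delta_2-2\delta_3\le(1-2\sigma)(1-\sigma+\sigma^2-3\kappa)+O(n^{-2})<0,
$$
because $2\sigma-1>k/b_1-1=1/(n-1)$. This is the inequality required in Lemma~\ref{lem:lines} for $r=4$.
So any four coordinates support either no vertex $x$ with $(0,x)$ short, or at least $q^4/16$ of them.

Fix a set $J$ of three coordinates. Exactly $\alpha(q-1)^3$ such vertices have support containing $J$.
So only $O(1)$ coordinates occur as the fourth element of their supports. It follows that the mates of
$0$ whose support contains $J$ have only $O(1)$ supports. As in Lemma~\ref{lem:size}, there are at least
$(q-1)^3$ such mates and at most $q-1$ on each support. Thus $q=O(1)$. \qed

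Put $v_j=(a_j+c_j)/(q-1)$ and $v=v_3$. Note that $v_j=j$ for $j\le2$.

\begin{lemma}\label{lem:limit}
With Notation~\ref{blank2}, if $d=7$ then $c_4=4$, $c_5=5$ and $v_4\le7v-17$.
\end{lemma}
\proof
Otherwise there is a sequence of counterexamples with $k\to\infty$. By Lemma~\ref{lem:q} we may assume
that $q$ and $a_j,c_j$ $(j\le7)$ are constant along it, and that $1/\rho\to z\in(1,2]$. Put
$A_j=\sum_{i<j}a_i$ and $C_j=\sum_{i<j}c_i$. For $j\le8$, relation \eqref{eq:rec} gives
$$
U_j(x)=x^j-\big(A_j(x^{j-1}-x^j)+C_j(x^{j-2}-x^j)\big)/k+O(k^{-2}).
$$
Fix an integer $N\ge2$, let $P$ be the measure of the matrix $(u_{\partial(g,h)}^N)$ on $\G$, and put
$y=x/\rho^N$. From $\int U_j\,dP=U_j(\rho)^N$ we obtain
$$
k\int(y^j-1)\,dP\to A_j\phi(z)+C_j\phi(z^2),\qquad\hbox{where }\phi(z)=z^N-1-N(z-1)>0 .
$$
Let $\nabla$ denote the forward difference in $j$. For $0\le j\le4$ it follows that
$$
\frac k{\phi(z)}\int(y-1)^4y^j\,dP\to m_j:=\nabla^3a_j+\frac{\phi(z^2)}{\phi(z)}\,\nabla^3c_j .
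$$
The Cauchy--Schwarz inequality gives $m_j^2\le m_0m_{2j}$ for $j=1,2$. Since $\nabla^3c_0=0$, the number
$m_0$ does not depend on $N$, whereas $\phi(z^2)/\phi(z)\to\infty$ as $N\to\infty$. Therefore
$\nabla^3c_1=\nabla^3c_2=0$, that is $c_4=4$ and $c_5=5$. For $N=2$ we have $y\le4$, so $m_1\le4m_0$.
This reads $v_4-3v+5\le4(v-3)$. So our graphs were not counterexamples. \qed

The last step is modelled on the construction of strongly closed subgraphs (see \cite{DKT}). The
{\em level} of $p\in\Sigma$ is $\partial(\pi(p))$. It equals the weight if the weight is at most $3$, and
vertices of weight $4$ have level $3$ or $4$. Let $y$ have level $i\in\{4,5\}$. Since $c_i=i$, all its
neighbours of lower level lie on geodesics to a single vertex of $\pi^{-1}(0)$. So any two of them have a
common neighbour of level $i-2$, and in a Hamming graph they differ from $y$ in different coordinates.
This has the following consequence.
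\begin{itemize}
\item[$(*)$] Let $p\sim p'$ have the same level $j\in\{3,4\}$, and let $s$ be a step in a Cartesian
factor other than that of the edge $pp'$. If $p+s$ has level at most $j$, then so does $p'+s$.
\end{itemize}
Indeed, otherwise $p'$ and $p+s$ would be lower neighbours of $p'+s$, although their only other common
neighbour $p$ has level $j$.

\begin{proposition}
With Notation~\ref{blank2} we have $d\ne7$.
\end{proposition}
\proof
Suppose that $d=7$, and first let $\Sigma$ be a Doob graph. Take a generator $a$ of a Shrikhande factor
$F$ and generators $b,c$ of two further factors. Continuing $a+b+c$ towards a mate of $0$, we find a
generator $s\notin F$ such that $a+b+c+s$ has weight $4$ and level $3$. Put $p=b+c+s$. Moving $a$ around
the hexagon of generators of $F$ and using $(*)$, we see that all six neighbours of $p$ in $p+F$ have
level $3$. The vertices $p$ and $p+a$ have equally many neighbours of level at most $3$, and by $(*)$
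equally many outside $p+F$. Hence $p+2a$ has level at most $3$. Then so does $2a+b+c=p+2a-s$: this follows
from $(*)$ if $p+2a$ has level $3$, and is trivial otherwise. As $c$ was arbitrary and $2a+b$ has weight
$3$, we get $\alpha\ge k-12$, contrary to $\alpha=O(1)$.

So $\Sigma=H(n,q)$. We use its usual coordinates, with the origin in $\pi^{-1}(0)$. For $p$ of level
$j\in\{3,4\}$ let $W(p)$ be the set of coordinates in which $p$ has a neighbour of level at most $j$.
All $q-1$ neighbours in such a coordinate have level at most $j$, since a vertex of level $j+1$ cannot
have two lower neighbours in one coordinate. Thus $|W(p)|=v_j$. By $(*)$, adjacent vertices of the same
level have the same set $W$. Also $W(p)\subseteq W(p')$ if $p\sim p'$ have levels $3$ and $4$.

The vertices with a given support $J$ of size $3$ induce a connected graph, so they have a common set
$W(J)\supseteq J$. Consequently the vertices with a given support $I$ of size $4$ all have the same level.
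Call $I$ {\em dependent} if this level is $3$. In that case the four sets $W(J)$ with $J\subset I$
coincide. Exchanging one coordinate at a time, we get $W(J')=W(J)$ for every triple $J'\subseteq W(J)$.
So the sets $W(J)$ are the blocks of a Steiner system $S(3,v,n)$, and the dependent sets are the
$4$-subsets of blocks. The support of a mate of $0$ lies in a block, so $v\ge7$.

As $v<n$, there is an independent set $I$. The vertices with support $I$ have a common set $W(I)$.
Suppose that $l\in W(I)\setminus I$, $i\in I$, and that $I'=I\cup\{l\}\setminus\{i\}$ is independent.
A vertex with support $I\cup\{l\}$ has level at most $4$. Its level is not $3$, because the four lower
neighbours of a vertex with support $I$ have weight $3$. Hence $W(I')=W(I)$.

Now let $J\subseteq W(I)$ be a triple. Without changing $W(I)$, choose $I$ so that $|I\cap J|$ is largest.
If there were $l\in J\setminus I$, then $I\cup\{l\}\setminus\{i\}$ would be dependent for two elements
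$i\in I\setminus J$. These two sets share three coordinates, so $I$ would lie in a block. Therefore
$J\subset I$ and $W(J)\subseteq W(I)$.

Thus $W(I)$ carries a Steiner system $S(3,v,v_4)$ with $v_4>v$. In its derived linear space, a point off a
line lies on at least $v-1$ lines, so $v_4-2\ge(v-1)(v-2)$. Together with $v\ge7$ and
Lemma~\ref{lem:limit}, this forces $v=7$ and $v_4=32$. The number of blocks is then
$\binom{32}3/\binom73=4960/35$, which is not an integer. \qed

The situation of Notation~\ref{blank2} therefore cannot occur. This completes the proofs of
Theorems~\ref{the:spec} and \ref{the:main}.

\end{document}
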